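\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\setlist[enumerate]{label=(\roman*)}

\title{Prescribing scalar curvatures:\\ the flow in the negative Yamabe case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed manifold of negative Yamabe invariant, the flow which tends to prescribe a sign changing function $K$ as scalar curvature has so far been controlled only under smallness assumptions. We determine its long time behaviour for every smooth $K$ and every initial metric. In dimensions three to five a flow line converges smoothly, unless its volume tends to infinity. In higher dimensions it may also bubble at bounded volume, and the metric then grows at most linearly in time. If some conformal metric has scalar curvature above $K$, all flow lines off one Lipschitz hypersurface converge to the least solution or expand exponentially. In every dimension $n\geq 6$ we find open pieces of this hypersurface on which the flow bubbles at exactly the linear rate.
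\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $M=(M^n,g_0)$ is a closed, connected Riemannian manifold of dimension $n\geq3$ and $K\in C^\infty(M)$. The scalar curvature $R=R_u$ of a conformal metric $g_u=u^{\frac4{n-2}}g_0$ equals $K$ precisely when
\begin{equation}\label{Y}
Lu=-c_n\Delta_{g_0}u+R_{g_0}u=Ku^p,\quad u>0,\qquad c_n=\frac{4(n-1)}{n-2},\quad p=\frac{n+2}{n-2}.
\end{equation}
We assume that the Yamabe invariant of $M$ is negative and normalize $R_{g_0}=-1$.

For $K\leq0$ equation \eqref{Y} has at most one solution, and it is known when there is one \cite{KW,Ouyang,Rauzy}. For sign changing $K$ with small positive part a solution was found by Rauzy \cite{Rauzy} and Aubin and Bismuth \cite{AB}. Second solutions were obtained under further assumptions in \cite{Rauzy2,PR,MZ1}. The approach of Mayer and Zhu \cite{MZ1,MZ2} rests on Yamabe type flows. In terms of
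$$
r=\int uLu,\qquad k=\int Ku^{2^*},\qquad V=\int u^{2^*},\qquad 2^*=p+1,
$$
the basic flow of this kind is the gradient flow of the energy $E=\frac r2-\frac k{2^*}$, namely
\begin{equation}\label{flow}
\partial_tu=-(R-K)u .
\end{equation}

For constant $K<0$ convergence goes back to Ye \cite{Ye}. Amacha and Regbaoui \cite{AR} showed that \eqref{flow} always exists for all time and settled the case $K\leq0$. For sign changing $K$ they proved convergence when $K$ has small positive part and the initial datum lies below a supersolution. Mayer and Zhu study two normalized versions of \eqref{flow} under the A-B-inequality $\|u\|_{H^1}^2\leq Ar+B|k|^{\frac{n-2}n}$. They observe that $u$ stays bounded away from zero, so that the obstacle to compactness is a blow-up of mixed type, a solution plus bubbles. For one of their flows they exclude this when $\sup K$ is small, and they expect it to occur in general \cite[Section 4.3]{MZ1}.

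Our first result needs no assumption on $K$ or on the initial metric.

\begin{thm}\label{thm1}
Every flow line of \eqref{flow} has exactly one of the following behaviours as $t\to\infty$.
\begin{enumerate}
\item Convergence: $u$ tends in $C^\infty(M)$ to a solution of \eqref{Y}.
\item Expansion: $V\to\infty$. If \eqref{Y} is solvable, then $V\geq ce^{ct}$ for some $c>0$.
\item Bubbling: $V$ is bounded, $\|R-K\|_{L^\infty}\to0$ and $\max u\to\infty$.
\end{enumerate}
If $3\leq n\leq5$, bubbling does not occur. If $n\geq6$, a bubbling flow line satisfies $g_{u(t)}\leq C(1+t)g_0$.
\end{thm}

For the proof see Section \ref{sec_compact}. We next decide which initial data lead to which behaviour. Call $z>0$ a \emph{supersolution} if $R_z\geq K$, and a \emph{strict} one if $R_z>K$. As soon as there is a supersolution, \eqref{Y} has a pointwise least solution $u_0$, see Lemma \ref{lem_order}.

\begin{thm}\label{thm2}
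Let $n\geq3$ and $\max K>0$, and suppose that a strict supersolution exists. Then for every smooth $\psi>0$ there is $s_*(\psi)\in(0,\infty)$ such that the flow line starting at $s\psi$
\begin{enumerate}
\item converges to $u_0$, if $s<s_*$,
\item expands exponentially, if $s>s_*$,
\item has bounded volume and does not converge to $u_0$, if $s=s_*$.
\end{enumerate}
Moreover $|\log s_*(\psi)-\log s_*(\psi')|\leq\|\log\psi-\log\psi'\|_{L^\infty}$.
\end{thm}

For the proof see Section \ref{sec_threshold}. In every dimension bubbling is thus confined to the Lipschitz hypersurface $\Sigma=\{s_*=1\}$. Our last theorem shows that both the dimensions and the rate in Theorem \ref{thm1} are optimal. The standard bubbles $\delta_{a,\lambda}$ and their amplitudes $\alpha(a)$ are defined in Section \ref{sec_bubbles}.

\begin{thm}\label{thm3}
In the setting of Theorem \ref{thm2} let $n\geq6$, and let $a_0$ be a non degenerate local maximum of $K$ with $K(a_0)>0$. Put
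$$
\omega=-\Delta_{g_{u_0}}K(a_0)\ \text{ for } n\geq7,\qquad
\omega=-\Delta_{g_{u_0}}K(a_0)-2K(a_0)^2\ \text{ for } n=6,
$$
and for $n=6$ assume $\omega>0$. Write conformal factors with respect to a conformal background metric which equals $g_{u_0}$ at $a_0$ and has vanishing Ricci tensor there. Then all flow lines starting in some non empty, relatively open subset of $\Sigma$ satisfy
$$
\|u(t)-u_0-\alpha(a(t))\delta_{a(t),\lambda(t)}\|_{H^1}\to0,\qquad a(t)\to a_0,\qquad
\frac{\lambda(t)^2}{t}\to\frac{4(n+1)}{n(n-2)^2}\,\omega .
$$
In particular they bubble, and $\max u^{\frac4{n-2}}\geq ct$.
\end{thm}

For the proof see Section \ref{sec_bubbling}.

\begin{remark}
\begin{enumerate}
\item The functions considered in \cite{MZ1} are covered by Theorem \ref{thm2}. Indeed a global A-B-inequality for $K$ persists for $K+\beta$ with $\beta>0$ small, and then \cite[Theorem 1]{MZ1} provides a strict supersolution.
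\item For $n\leq5$ every flow line on $\Sigma$ converges to a solution $u_1>u_0$. So in these dimensions the non uniqueness found in \cite[Theorem 2]{MZ1} requires neither smallness of $\sup K$ nor invertibility of $L$.
\item Theorem \ref{thm3} applies on every $M$ of dimension $n\geq6$. Let $K_0\leq0$ vanish only at a non degenerate maximum $a_0$, and choose $\phi>0$ with $L\phi>0$ near $a_0$. A fixed large multiple of $\phi$ is a strict supersolution for $K=K_0+\beta$ whenever $\beta>0$ is small. It bounds $u_0$, whence $\omega>0$ for small $\beta$.
\item For $n\geq6$ we do not list all configurations of bubbles that can appear on $\Sigma$. Nor do we treat the normalized flows of \cite{MZ1}.
\end{enumerate}
\end{remark}

The closest results concern positive Yamabe invariant: Brendle's convergence theorem \cite{Brendle} for constant $K$ and $n\leq5$, and Mayer's work \cite{Mayer1,Mayer2} on positive $K$, with convergence under conditions on $K$ and an example of a non compact flow line. That a positive weak limit works against concentration, and wins for $n\leq5$, is known from \cite{Bahri,Brendle,Mayer1,MZ1}. From \cite{Mayer1} we also take the idea of an equation for the concentration scale with errors that are integrable in time.

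These works decompose $u$ into a weak limit and all of its bubbles. We instead follow one bubble and never decompose the rest. Convexity of $u^p$ and the lower bound on $u$ show that everything else in $u$ acts on this bubble with one sign, see Proposition \ref{prop_scale}. This is why neither the other bubbles, nor a degenerate weak limit, nor the zero set of $K$ cause any difficulty.

Thresholds as in Theorem \ref{thm2} are classical for semilinear heat equations with convex nonlinearity \cite{Lions,NST}, and infinite time bubbling is known for the critical one \cite{CPM}. Here $Ku^p$ is not convex. We replace convexity by a barrier built on the substitution $u^{1-p}$ of Kazdan and Warner \cite{KW}.

\section{Preliminaries}

Integrals without a measure refer to the background metric, and $\|\cdot\|$ is the $H^1$-norm. We write
$$
d\mu=u^{2^*}d\mu_{g_0},\qquad f=R-K,\qquad \|f\|_q=\|f\|_{L^q(d\mu)},\qquad \epsilon(t)=\|f(t)\|_{L^\infty}.
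$$
Along \eqref{flow} one computes
\begin{equation}\label{evol}
\partial_td\mu=-2^*f\,d\mu,\qquad \partial_tf=c_n\Delta_{g_u}f+(p-1)(f+K)f,\qquad \dot E=-\|f\|_2^2 .
\end{equation}

\begin{proposition}\label{prop_flow}
The flow exists for all time, depends continuously on the initial datum on bounded time intervals, and preserves order and strict order. Along each flow line the following holds.
\begin{enumerate}
\item $u\geq m$ and $f\geq-C$ for some constants $m,C>0$.
\item If $\liminf_{t\to\infty}\max u<\infty$, then $u$ converges smoothly to a solution of \eqref{Y}.
\item If $V$ is bounded, then so are $E$ and $\|u\|$, we have $\int_0^\infty\|f\|_2^2dt<\infty$, and along a sequence of times $u$ converges almost everywhere to a solution of \eqref{Y}.
\end{enumerate}
\end{proposition}

\begin{proof}
The flow reads $\partial_tu=c_nu^{1-p}\Delta u+(u^{1-p}+K)u$. The maximum principle gives $u\geq m$ and at most exponential growth of $\max u$. The first sentence then follows from the Krylov--Safonov and Schauder estimates, cf.\ \cite{AR}. By \eqref{evol} the minimum of $f$ cannot decrease below $-\|K\|_{L^\infty}$, which completes (i).

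In (ii) the same estimates give smooth convergence to a solution $w$ along a sequence of times. The integrand of $E$ is analytic in $(u,\nabla u)$ for $u>0$. So by Simon \cite{Simon} there is $\vartheta\in(0,\frac12]$ with $|E(u)-E(w)|^{1-\vartheta}\leq C\|Lu-Ku^p\|_{L^2}$ in a $C^{2,\gamma}$-neighbourhood of $w$. There $-\frac d{dt}(E(u)-E(w))^\vartheta\geq c\|\partial_tu\|_{L^2}$. By interpolation the flow line eventually stays in this neighbourhood and converges.

In (iii) we use that $k$ is bounded and $r\geq-CV^{2/2^*}$, while $E$ decreases. A weak limit along times with $\|f\|_2\to0$ is a weak solution bounded below by $m$, and it is smooth by \cite{Trudinger}.
\end{proof}

\begin{lemma}\label{lem_order}
Suppose that a supersolution exists.
\begin{enumerate}
\item There is a solution $u_0$ lying below every supersolution.
\item If a solution $w$ lies below a supersolution $z\neq w$, then $w=u_0$ and $\int(\phi L\phi-pKu_0^{p-1}\phi^2)\geq c\|\phi\|^2$ on $H^1(M)$.
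\item If $0\neq\phi\in H^1(M)$ and $K\phi=0$, then $\int\phi L\phi>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At its minimum a supersolution $z$ satisfies $Kz^{p-1}\leq-1$. Hence $K\not\equiv0$, and the constant subsolution $\|K\|_{L^\infty}^{-1/(p-1)}$ lies below every supersolution. So does the non decreasing flow line which it generates, and (i) follows from Proposition \ref{prop_flow}.

Let $w$ be a solution, $z\neq w$ a supersolution and $h=z/w$. In the metric $g_w$ we have $-c_n\Delta h+Kh=R_zh^p$, whence
$$
(-c_n\Delta-(p-1)K)(1-h^{1-p})=(p-1)(R_z-K)+c_np(p-1)h^{-p-1}|\nabla h|^2 .
$$
The right hand side is non negative and not identically zero. The operator on the left is the conformal transform of $L-pKw^{p-1}$. Testing with its first eigenfunction shows that its first eigenvalue is positive if $z\geq w$, and negative if $z\leq w$. The second case applies to every solution $w\neq u_0$ with $z=u_0$. This proves (ii).

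Finally $K\phi=0$ gives $\int\phi L\phi=c_n\int u_0^2|\nabla(\phi/u_0)|^2$, and $\phi$ is not a multiple of $u_0$.
\end{proof}

The next proof adapts the concavity method of Levine \cite{Levine}. Its first step is close to an estimate in \cite[Section 3]{MZ2}.

\begin{proposition}\label{prop_volume}
If \eqref{Y} has no solution, then $V\to\infty$ on every flow line. If it has one, there is $E_0\in\R$ such that $V$ is bounded on flow lines with $E\geq E_0$ for all time, while $V\geq ce^{ct}$ on all others.
\end{proposition}

\begin{proof}
Every flow line lies above a non decreasing one that starts at a small constant. If the latter has bounded volume, a solution exists by Proposition \ref{prop_flow}. This proves the first claim.

Now let \eqref{Y} be solvable. We claim that for each $\ell\geq0$ there are $V_0\geq1$ and $c>0$ with
\begin{equation}\label{large}
V\geq V_0\ \text{ and }\ r\leq\ell\quad\Longrightarrow\quad\|f\|_2^2\geq cV .
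\end{equation}
Otherwise there is a sequence with $V\to\infty$, $r\leq\ell$ and $\|f\|_2^2=o(V)$. The functions $V^{-1/2^*}u$ are bounded in $H^1$. A weak limit $\phi$ satisfies $\int\phi L\phi\leq0$, and $\phi\neq0$, as they would otherwise tend to zero in $H^1$. Moreover
$$
\int K^2d\mu=\int KuLu-\int Kf\,d\mu\leq C\|u\|^2+o(V)=o(V).
$$
So $K\phi=0$, in contradiction to Lemma \ref{lem_order}(iii).

For $F=-2^*E$ we have $F\leq C(V+V^{2/2^*})$ and
\begin{equation}\label{FV}
\dot F=2^*\|f\|_2^2,\qquad \dot V=2^*\Big(F+\frac{2r}{n-2}\Big),\qquad \dot V^2\leq2^*V\dot F .
\end{equation}
Suppose that $F$ is bounded, and take $\ell=\frac{n-2}2(1+\sup|F|)$. Let $V\geq V_0$. If $r\geq\ell$, then $\dot V\geq1$. If $r\leq\ell$, then $\dot F\geq cV$ and hence $|\dot V|\leq C\dot F$. So $V+C'F$ increases at a definite rate as long as $V\geq V_0$. If $V$ were unbounded, we would get $V\geq ct$ for large $t$. But $|\frac d{dt}\sqrt V|\leq C\|f\|_2\in L^2(dt)$ implies $V=o(t)$.

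Suppose instead that $F$ exceeds at some time a constant which forces $V\geq V_0$, where now $\ell=0$. From then on consider $y=F/V>0$. If $r\geq0$, then \eqref{FV} gives $\dot y\geq0$ and $\dot F\geq2^*yF$. If $r\leq0$, then \eqref{large} gives $\dot y\geq c-2^*y^2$ and $\dot F\geq cF$. Thus $y$ stays away from zero, and $F$ grows exponentially. So does $V$.
\end{proof}

The integral estimates in the next proof follow \cite{SS,Brendle}.

\begin{lemma}\label{lem_curv}
On a flow line of bounded volume
\begin{enumerate}
\item $\epsilon(t)\to0$ and $\int_0^\infty\epsilon^2dt<\infty$,
\item there are $\kappa\in(0,1)$ and $C_0$ such that $u\leq C_0$ on $\{K\leq2\kappa\}$ for all time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_q=\|f\|_q^q$. As $2^*=\frac n2(p-1)$, we obtain from \eqref{evol} for $q\geq2$
\begin{equation}\label{yq}
\dot y_q+2c_n\int\big|\nabla|f|^{q/2}\big|^2d\mu\leq(p-1)\Big(q-\frac n2\Big)\int f|f|^qd\mu+Cqy_q .
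\end{equation}
For $1\leq q<2$ the same holds without the gradient term, by Kato's inequality. Call $q$ good if $\int_t^{t+1}y_q\to0$. The exponent $2$ is good, and so is every exponent below a good one. For $1\leq q<\frac n2$ the bound $f\geq-C$ turns \eqref{yq} into $\dot y_q+cy_{q+1}\leq Cy_q$. So if such a $q$ is good, then $y_q\to0$ and $q+1$ is good. Therefore $q_0=\frac{n+1}2$ is good, and $\dot y_{n/2}\leq Cy_{n/2}$ yields $\|f\|_{n/2}\to0$.

Coercivity of $L+2$, applied to $u\phi$, gives
$$
\|\phi\|_{2^*}^2\leq C\int\big(c_n|\nabla\phi|^2+(K+f+2u^{1-p})\phi^2\big)d\mu .
$$
For large $t$ the term with $f$ can be absorbed. As $u\geq m$, the metrics $g_{u(t)}$ then satisfy a uniform Sobolev inequality. Using it and the smallness of $\|f\|_{n/2}$ in \eqref{yq}, we get $\dot y_{q_0}\leq Cy_{q_0}$ and hence $y_{q_0}\to0$. Since $q_0>\frac n2$, the inequalities of H\"older and Young now give
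$$
\dot y_q+c\big\||f|^{q/2}\big\|_{2^*}^2\leq Cq^{n+1}y_q\qquad\text{for all }q\geq2
$$
and all large $t$. Moser iteration yields $\epsilon(t+1)^2\leq C\int_t^{t+1}y_2$, which proves (i).

For (ii) we may assume $\epsilon\leq\kappa$. Each point of $\{K\leq2\kappa\}$ is the centre of a ball of fixed radius contained in $\{K<3\kappa\}$. On it $-c_n\Delta u\leq(4\kappa u^{p-1}+1)u$, and the $L^{n/2}$-norm of $4\kappa u^{p-1}$ is at most $4\kappa V^{2/n}$. For small $\kappa$, testing with $u^p$ times the square of a cut-off function bounds $u$ locally in $L^{(2^*)^2/2}$. Then $u^{p-1}$ is bounded in some $L^q$ with $q>\frac n2$, and Moser's local estimate applies.
\end{proof}

\section{Compactness}\label{sec_compact}

We prove Theorem \ref{thm1} at the end of this section.

\subsection{Bubbles and Estimates}\label{sec_bubbles}

Fix a smooth function $\varrho$ on $M\times M$ which equals the squared distance near the diagonal and is positive off it. For $a\in M$ and $\lambda\geq2$ let
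$$
\delta=\delta_{a,\lambda}=\Big(\frac\lambda{1+\lambda^2\varrho(a,\cdot)}\Big)^{\frac{n-2}2},\qquad d=\operatorname{dist}(a,\cdot),\qquad b=4n(n-1).
$$
If $K(a)>0$, we put $\alpha=\alpha(a)=(b/K(a))^{1/(p-1)}$ and $\varphi=\alpha\delta$. Let $\partial_0=\lambda\partial_\lambda$ and $\partial_j=\lambda^{-1}\partial_{a^j}$ for $1\leq j\leq n$, in normal coordinates at $a$. In second derivatives the factor $\lambda^{-1}$ is frozen. We abbreviate
$$
\zeta=\partial_0\delta=\frac{n-2}2\,\frac{1-\lambda^2\varrho}{1+\lambda^2\varrho}\,\delta .
$$
The Euclidean model $\Theta=(1+|y|^2)^{\frac{2-n}2}$ solves $-c_n\Delta\Theta=b\Theta^p$. By \cite{CGS} every positive solution on $\R^n$ arises from $\Theta$ by translation and dilation. Let $\Theta_0,\dots,\Theta_n$ be the corresponding derivatives in the parameters. Under stereographic projection the $\Theta_i/\Theta$ are multiples of the coordinate functions of $S^n$. We set
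$$
c_1=\int_{\R^n}\Theta^{2^*},\qquad h_i=p\int_{\R^n}\Theta^{p-1}\Theta_i^2 .
$$

In normal coordinates the volume density is $1+O(d^2)$, and the Laplacian of a radial function differs from the Euclidean one by $O(d)\partial_d$. Hence $|\partial_i\delta|+|\partial_i\partial_j\delta|\leq C\delta$ and
\begin{equation}\label{Ldelta}
L\delta=b\delta^p+O(\delta),\qquad L\partial_i\delta=pb\delta^{p-1}\partial_i\delta+O(\delta).
\end{equation}
Also $\int d^j\delta^{2^*}=O(\lambda^{-j})$ for $j=1,2$. All Euclidean bubbles have the same $L^{2^*}$-norm, and differentiating this fact gives
\begin{equation}\label{self}
\int\delta^p\partial_i\delta=O(\lambda^{-2}),\qquad \Big(\int\delta^p\partial_i\partial_j\delta\Big)_{ij}=-\operatorname{diag}(h_0,\dots,h_n)+O(\lambda^{-2}).
\end{equation}
The dimension enters through
\begin{equation}\label{dim}
\int\delta\geq c\lambda^{-\frac{n-2}2},\qquad
\int\delta^2\simeq\begin{cases}\lambda^{-1},&n=3,\\ \lambda^{-2}\log\lambda,&n=4,\\ \lambda^{-2},&n\geq5.\end{cases}
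\end{equation}

For a fixed constant $A\geq2$ the operator $D=L+A$ is coercive, and its Green's function $G(x,z)$ is comparable to $\operatorname{dist}(x,z)^{2-n}$.

\begin{lemma}\label{lem_green}
We have $D^{-1}((1+\lambda d)\delta^p)\leq C\delta$. The function $Z=D^{-1}(pb\delta^{p-1}\zeta)$ satisfies
$$
|Z-\zeta|\leq C(\lambda^{-1}+d)\delta\ \text{ on }M,\qquad Z\leq-c\delta\ \text{ on }\{\lambda d\geq2\}\ \text{ for large }\lambda.
$$
\end{lemma}

\begin{proof}
After scaling, the first bound is the fact that the Newtonian potential of $(1+|y|)^{-n-1}$ is $O(\Theta)$. Direct integration also gives $D^{-1}\delta\leq C(\lambda^{-1}+d)\delta$, and $D(Z-\zeta)=O(\delta)$ by \eqref{Ldelta}. This proves the second bound, and the third on $\{2/\lambda\leq d\leq\rho\}$ for a small fixed $\rho$. On $\{d\geq\rho\}$ we have uniformly
$$
\lambda^{\frac{n-2}2}Z=pb\,G(a,\cdot)\int_{\R^n}\Theta^{p-1}\Theta_0+o(1),
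$$
and $p\int\Theta^{p-1}\Theta_0=-\frac{n-2}2\int\Theta^p<0$.
\end{proof}

We locate bubbles of $u$ as critical points of
$$
\Phi(a,\lambda)=\int u^p\delta_{a,\lambda}.
$$
By \eqref{self} its Hessian is
\begin{equation}\label{hess}
(\partial_i\partial_j\Phi)=-\alpha^p\operatorname{diag}(h_0,\dots,h_n)+O\Big(\lambda^{-2}+\int|u^p-\varphi^p|\delta\Big).
\end{equation}
Along the flow a non degenerate critical point moves with velocity $\xi=(\dot\lambda/\lambda,\lambda\dot a)$, where
\begin{equation}\label{mod}
\sum_j(\partial_i\partial_j\Phi)\,\xi_j=p\int fu^p\partial_i\delta .
\end{equation}

\subsection{Blow-up Description}

For the rest of this section we fix a flow line of bounded volume. Constants may depend on it. Given $(a,\lambda)$, let $U(y)=\lambda^{\frac{2-n}2}u(\exp_a(y/\lambda))$.

\begin{definition}
A critical point $(a,\lambda)$ of $\Phi$ is an $\eta$-bubble at time $t$, if $K(a)>0$, $\lambda^{-1}\leq\eta$, $\epsilon(t)\leq\eta$ and $|U-\alpha(a)\Theta|\leq\eta$ on $B_{1/\eta}\subset\R^n$.
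\end{definition}

For small $\eta$ we have $u(a)>C_0$ and thus $K(a)>2\kappa$. In particular $\alpha$ stays between two positive constants.

\begin{lemma}\label{lem_blowup}
\begin{enumerate}
\item If $\max u(t_j)\to\infty$, then there are $\eta_j$-bubbles $(a_j,\lambda_j)$ at time $t_j$ with $\eta_j\to0$ and $\alpha(a_j)\lambda_j^{\frac{n-2}2}/\max u(t_j)\to1$.
\item Let $\eta$ be small and $C_1>0$. If $t$ and $\lambda$ are large and $\max u(t)\leq C_1\lambda^{\frac{n-2}2}$, then an $\eta$-bubble $(a,\lambda)$ is an $\frac\eta2$-bubble.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we first rescale around a maximum point $a$, with $\alpha(a)\lambda^{\frac{n-2}2}=\max u$. In (ii) we take a sequence of counterexamples with $t,\lambda\to\infty$. In both cases $U$ is bounded and $\epsilon\to0$. So subsequentially $a\to\bar a$ with $K(\bar a)\geq2\kappa$, and $U$ converges in $C^1_{loc}$ to a positive solution of $-c_n\Delta U=K(\bar a)U^p$. This limit is $\alpha(\bar a)$ times a Euclidean bubble with some parameters $(\bar y,\bar\lambda)$. By H\"older's inequality and the volume bound
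\begin{equation}\label{tail}
\int_{\lambda d\geq\rho}u^p\delta\leq C\rho^{-\frac{n-2}2}.
\end{equation}
Hence $\Phi$, in rescaled parameters, converges in $C^2_{loc}$ to its Euclidean counterpart. The latter has a non degenerate maximum at $(\bar y,\bar\lambda)$.

In (i) we have $(\bar y,\bar\lambda)=(0,1)$, and the nearby critical point of $\Phi$ is the required bubble. In (ii) the point $(0,1)$ is critical for the limit and tends to $(\bar y,\bar\lambda)$ with $\eta$. So the two agree for small $\eta$. Thus $U-\alpha\Theta\to0$ locally uniformly, a contradiction.
\end{proof}

\subsection{Deconcentration and Convergence}

The following inequality is the core of the paper.

\begin{proposition}\label{prop_scale}
For small $\eta$ every $\eta$-bubble is a non degenerate critical point of $\Phi$. Its velocity satisfies $|\xi|\leq C\epsilon$ and
\begin{equation}\label{scale}
\frac{\dot\lambda}\lambda\leq-c\lambda^{-\frac{n-2}2}+C\int\delta^2+C\epsilon^2 .
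\end{equation}
\end{proposition}

To prepare its proof, choose $A=2+(1+\|K\|_{L^\infty})C_0^{p-1}$ and set
$$
w=u-\varphi,\qquad N=u^p-\varphi^p-p\varphi^{p-1}w,\qquad H=KN+Au .
$$
By convexity $N\geq0$. We claim that
\begin{equation}\label{H}
H\geq\kappa N+u\quad\text{on all of }M .
\end{equation}
This is clear on $\{K\geq\kappa\}$. The set $\{K<\kappa\}$ keeps a fixed distance from $a$. There $\varphi\leq m\leq u\leq C_0$ for small $\eta$, so $N\leq u^p\leq C_0^{p-1}u$, and \eqref{H} follows from the choice of $A$.

From $Lu=(K+f)u^p$ and \eqref{Ldelta} we obtain
\begin{equation}\label{w}
Dw-pb\delta^{p-1}w=S:=H+fu^p+(K-K(a))(\varphi^p+p\varphi^{p-1}w)+O(\delta).
\end{equation}
The influence of the rest of $u$ on the bubble is measured by
\begin{equation}\label{I}
I=\int H\delta\geq\kappa\int N\delta+c\lambda^{-\frac{n-2}2},
\end{equation}
where we used \eqref{H}, $u\geq m$ and \eqref{dim}. Note that $I\to0$ as $\eta\to0$. Indeed $\int u\delta\to0$, the rescaled $N$ tends to zero locally uniformly, and \eqref{tail} controls the tail. Finally let
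$$
\sigma=\int(1+\lambda d)\delta^p|w|,\qquad \tau=I+\epsilon+\lambda^{-1},\qquad W=U-\alpha\Theta .
$$

\begin{lemma}\label{lem_linear}
For small $\eta$ we have $\sigma+\sup_{B_2}|W|\leq C\tau$.
\end{lemma}

The proof, a compactness argument for the linear equation \eqref{w}, is given in the Appendix.

\begin{proof}[Proof of Proposition \ref{prop_scale}]
By \eqref{I} and Lemma \ref{lem_linear} we have $\int|u^p-\varphi^p|\delta\leq C\tau$, which is small. So \eqref{hess} shows non degeneracy. Since $\int u^p\delta\leq C$, equation \eqref{mod} gives $|\xi|\leq C\epsilon$ and
\begin{equation}\label{mod0}
\alpha^ph_0\frac{\dot\lambda}\lambda=-p\int fu^p\zeta+O(\tau^2).
\end{equation}
We test \eqref{w} with $Z$ and use Lemmata \ref{lem_green} and \ref{lem_linear} on each term. The left hand side gives
$$
pb\int\delta^{p-1}(\zeta-Z)w=O(\sigma/\lambda)=O(\tau^2).
$$
Next $\int(K-K(a))\varphi^{p-1}wZ=O(\sigma/\lambda)$ as well. The linear Taylor term of $K$ is odd and $\delta^p\zeta$ is radial near $a$, whence
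$$
\int(K-K(a))\varphi^pZ=\int(K-K(a))\varphi^p\zeta+O(\lambda^{-2})=O(\lambda^{-2}).
$$
Writing $u^p=\varphi^p+p\varphi^{p-1}w+N$, we find
$$
\Big|\int fu^p(Z-\zeta)\Big|\leq C\epsilon(\lambda^{-1}+\sigma/\lambda+I)\leq C\tau^2 .
$$
Altogether
$$
\int fu^p\zeta=-\int HZ+O\Big(\tau^2+\int\delta^2\Big).
$$
Now $H\geq0$ everywhere and $Z\leq-c\delta$ outside the core $\{\lambda d\leq2\}$. In the core $N\leq C\varphi^{p-2}w^2$ and $u\leq C\delta$. Therefore
$$
-\int HZ\geq cI-C\int_{\lambda d\leq2}H\delta\geq cI-C\big(\sup_{B_2}|W|^2+\lambda^{-2}\big)\geq cI-C\tau^2 .
$$
We insert this into \eqref{mod0} and use $\tau^2\leq3(I^2+\epsilon^2+\lambda^{-2})$. As $I$ is small, $CI^2$ is absorbed by $cI$. Then \eqref{I} and \eqref{dim} give \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{prop_volume} either (ii) holds or $V$ is bounded. In the latter case Proposition \ref{prop_flow}(ii) and Lemma \ref{lem_curv} leave (i) or (iii). Let $\ell(t)=1$ for $n\leq5$ and $\ell(t)=1+t$ for $n\geq6$. It remains to show that $u^{p-1}\leq C\ell(t)$ when $V$ is bounded.

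Otherwise there are $t_j\to\infty$ with
$$
\max u(t_j)=\max_{M\times[0,t_j]}u,\qquad \max u(t_j)^{p-1}/\ell(t_j)\to\infty .
$$
Let $(a_j,\lambda_j)$ be given by Lemma \ref{lem_blowup}(i), so that $\lambda_j^2/\ell(t_j)\to\infty$. For some fixed $C_1$ we have $u\leq C_1(\lambda_j/2)^{\frac{n-2}2}$ on $M\times[0,t_j]$. Fix a small $\eta$. Then fix $T$ so large that Lemma \ref{lem_blowup}(ii) applies for $t\geq T$ and $\int_T^\infty\epsilon^2dt$ is small.

We continue $(a_j,\lambda_j)$ \emph{backwards} in time, as long as it is an $\eta$-bubble, $\lambda(t)\geq\lambda_j/2$ and $t\geq T$. By \eqref{scale} and \eqref{dim}, for large $j$,
$$
\frac{\dot\lambda}\lambda\leq C\epsilon^2\ \text{ if }n\leq5,\qquad
\frac{\dot\lambda}\lambda\leq C\epsilon^2+C\lambda_j^{-2}\ \text{ if }n\geq6 .
$$
In both cases integration over $[t,t_j]$ yields $\lambda(t)\geq\frac23\lambda_j$. By Lemma \ref{lem_blowup}(ii) the bubble is in fact an $\frac\eta2$-bubble, and its velocity is bounded. So the continuation reaches $t=T$. But then $\max u(T)\geq c\lambda_j^{\frac{n-2}2}\to\infty$, which is absurd.
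\end{proof}

\section{Non Compactness}

In this section $\max K>0$ and $\bar u$ is a strict supersolution. By Lemma \ref{lem_order} and the strong maximum principle $u_0<\bar u$, and no other solution lies below $\bar u$.

\subsection{The Threshold}\label{sec_threshold}

\begin{proposition}\label{prop_below}
Let $z,u$ be flow lines with $z(0)<u(0)$. If $u$ has bounded volume, then $z$ converges smoothly to $u_0$.
\end{proposition}

\begin{proof}
We take $g_{\bar u}$ as background metric. Then $\bar u=1$ and $L=-c_n\Delta+\bar R$ with $\bar R\geq K+\beta$ for some $\beta>0$. By Lemma \ref{lem_curv} there is $C_0>1$ such that $K>2\kappa$ wherever $u>C_0$. Let $\chi$ be the convex $C^1$-function which equals $s^p-s$ for $0\leq s\leq C_0$ and is affine for $s\geq C_0$. Then $|\chi(s)|\leq Cs$, $|\chi'|\leq C$ and
$$
s\chi'-\chi=(p-1)\min(s,C_0)^p .
$$
The function $P(s)=(ps^{p-1}-1)\chi-(s^p-s)\chi'$ vanishes for $s\leq C_0$. Beyond $C_0$ we have $P'=p(p-1)s^{p-2}\chi>0$, and $P(s)/s^p$ has a positive limit at infinity. Therefore, with $\chi$ and $\chi'$ evaluated at $u$,
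\begin{equation}\label{gain}
K(p\chi u^{p-1}-\chi'u^p)+\bar R(u\chi'-\chi)\geq KP(u)+\beta(u\chi'-\chi)\geq c_0u^p
\end{equation}
for some $c_0>0$.

We claim that there are $\theta_0,\nu,T>0$ such that the inequality
\begin{equation}\label{barrier}
z<u-\theta(t)\chi(u)
\end{equation}
is preserved for $t\geq T$, provided $0<\theta\leq\theta_0$ and $0\leq\dot\theta\leq\nu\theta$. Consider a first point of equality. Replacing the convex function $\chi$ by its tangent line there, we get
$$
\Delta z\leq(1-\theta\chi')\Delta u,\qquad \partial_tz\geq(1-\theta\chi')\partial_tu-\dot\theta\chi .
$$
With $z^{p-1}\partial_tz=Kz^p-Lz$, $Lu=(K+f)u^p$ and $\partial_tu=-fu$ this gives
$$
K\big((1-\theta\chi')u^p-z^p\big)+\theta\bar R(u\chi'-\chi)\leq\dot\theta\chi z^{p-1}+(1-\theta\chi')fu(z^{p-1}-u^{p-1}).
$$
We expand $z=u-\theta\chi$ in $\theta$. By \eqref{gain} the left hand side is at least $\theta(c_0-C\theta)u^p$, while the right hand side is at most $C\theta(\nu+\epsilon)u^p$. This is impossible for small $\theta_0,\nu$ and large $T$, and the claim follows. Since $z(T)<u(T)$, we can start with a tiny $\theta(T)$ and increase it. So \eqref{barrier} holds with $\theta=\theta_0$ for all large $t$.

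In particular $z\leq(1-c)u$ wherever $u\geq2C_0$. Suppose that $z$ is unbounded. It has bounded volume, so by Lemma \ref{lem_blowup}(i) suitable rescalings of $z$ converge to $\alpha\Theta$. Positivity of $u$ implies $\int\phi L\phi\geq\int R_uu^{p-1}\phi^2$ for all $\phi$. Rescaling this inequality at the bubble of $z$, we obtain
$$
c_n\int_{\R^n}|\nabla\phi|^2\geq(1-c)^{1-p}\,b\int_{\R^n}\Theta^{p-1}\phi^2\qquad\text{for all }\phi\in C_c^\infty(\R^n).
$$
This fails when $\phi$ approximates $\Theta$. So $z$ is bounded and converges to a solution $w_1$.

Along a sequence of times $u$ converges almost everywhere to a solution $w_2$. Then $w_1\leq w_2$ and $w_1\leq w_2-\theta_0\chi(w_2)$. If $w_1\neq w_2$, then $w_1=u_0$ by Lemma \ref{lem_order}(ii). If $w_1=w_2$, then $\chi(w_1)\leq0$, that is $w_1\leq\bar u$, and again $w_1=u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $s_*$ be the supremum of all $s$ for which the flow line from $s\psi$ has bounded volume. It is positive, since $s\psi<\bar u$ for small $s$. To see that it is finite, we use Kaplan's argument \cite{Kaplan}. For the first Dirichlet eigenfunction $\phi\geq0$ of a small ball on which $K\geq c>0$ we have
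$$
\frac1p\frac d{dt}\int u^p\phi=\int(Ku^p-Lu)\phi\geq c\int u^p\phi-C\Big(\int u^p\phi\Big)^{1/p}.
$$
So the volume is unbounded for large $s$.

Now (i) is Proposition \ref{prop_below} and (ii) is Proposition \ref{prop_volume}. Reaching $\{E<E_0\}$ is an open condition on the initial datum, so the volume is bounded for $s=s_*$. If this flow line converged to $u_0$, it would enter $\{u<\bar u\}$. So would those with slightly larger $s$, in contradiction to the definition of $s_*$. The Lipschitz estimate follows from the comparison principle.
\end{proof}

\subsection{Infinite Time Bubbling}\label{sec_bubbling}

Let the assumptions of Theorem \ref{thm3} hold, so that $p\leq2$. A background metric as described there exists by \cite[Section 5]{LP}. From now on $L$, $\delta$ and all integrals refer to it. Then $u_0(a_0)=1$, and $\Delta K(a_0)=\Delta_{g_{u_0}}K(a_0)$ since $\nabla K(a_0)=0$.

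Put $e=\operatorname{dist}(a,a_0)$. We write $o(1)$ for quantities that vanish with $e+\lambda^{-1}$, and $o_\lambda(1)$ for those that vanish with $\lambda^{-1}$. As the Ricci tensor is zero at $a_0$, the volume density in normal coordinates at $a$ is $1+O((e+d)d^2)$, and
\begin{equation}\label{fine}
\mathcal E:=L\zeta-pb\delta^{p-1}\zeta=O((e+d)\delta),\qquad \int\delta^p\zeta=o(\lambda^{-2}).
\end{equation}
We also note that $\|\delta\|_{L^{2n/(n+2)}}=o_\lambda(1)/\lambda$.

Consider positive functions
$$
u=u_0+\varphi+v,\qquad \varphi=\alpha(a)\delta_{a,\lambda},\qquad \|v\|+e+\lambda^{-1}\ \text{ small}.
$$
As before let $w=u-\varphi=u_0+v$ and $N=u^p-\varphi^p-p\varphi^{p-1}w$. Since $p\leq2$, we have $N\leq C\min(|w|^p,\varphi^{p-2}w^2)\leq C(u_0^p+\varphi^{p-2}v^2)$. Hence
\begin{equation}\label{N}
\int N\delta\leq C(\lambda^{-\frac{n-2}2}+\|v\|^2),\qquad \int|u^p-\varphi^p|\delta\leq C(\lambda^{-2}+\|v\|).
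\end{equation}
By \eqref{self} and \eqref{hess} the function $\Phi$ thus has a unique nearby critical point, which depends continuously on $u$. We always take it as $(a,\lambda)$. Define
$$
\Gamma=\frac{\Phi(a,\lambda)}{c_1\alpha^p}-1,\qquad E_*=E(u_0)+\frac{bc_1}n\alpha(a_0)^2,
$$
and let $Q(\phi,\phi')=\int(\phi L\phi'-pK(u_0+\varphi)^{p-1}\phi\phi')$. The next lemma is of a standard type, cf.\ \cite{Bahri,Brendle}, and is proved in the Appendix.

\begin{lemma}\label{lem_coercive}
If $\lambda$ is large and $\int\delta^p\phi=\int\delta^{p-1}\partial_i\delta\,\phi=0$ for all $i$, then $Q(\phi,\phi)\geq c\|\phi\|^2$.
\end{lemma}

\begin{proposition}\label{prop_expansion}
There is $\eta_1>0$ such that for $\|v\|+e+\lambda^{-1}\leq\eta_1$
\begin{enumerate}
\item $\|v\|+|\Gamma|+|\nabla K(a)|/\lambda\leq C\|f\|_2+o_\lambda(1)/\lambda$,
\item $E(u)=E(u_0)+\frac{bc_1}n\alpha(a)^2+O(\|v\|^2)+o_\lambda(1)$, and
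$$E(u)-E_*\geq c(\|v\|^2+e^2)-C\Gamma^2-o_\lambda(1),$$
\item along the flow $|\dot\Gamma|\leq C\|f\|_2$ and
$$
\frac{\dot\lambda}\lambda=\frac{2(n+1)}{n(n-2)^2}\,\frac{\omega+o(1)}{\lambda^2}+O(\|f\|_2^2).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Decompose $v=\gamma\delta+\sum\beta_i\partial_i\delta+v^\perp$ with $v^\perp$ as in Lemma \ref{lem_coercive}. Expanding $\partial_i\Phi=0$ and $\Phi$ by means of \eqref{self} and \eqref{N}, we find
\begin{equation}\label{beta}
|\beta_i|+|\Gamma-p\gamma/\alpha|\leq C(\lambda^{-2}+\|v\|^2).
\end{equation}
By \eqref{Ldelta}
$$
Q(\delta,\phi)=-(p-1)b\int\delta^p\phi+o_\lambda(1)\|\phi\|,\qquad Q(\partial_i\delta,\phi)=o_\lambda(1)\|\phi\|.
$$
Since $0\leq(u_0+\varphi)^p-u_0^p-\varphi^p\leq C\varphi$, we have
$$
\mathcal R:=L(u_0+\varphi)-K(u_0+\varphi)^p=(K(a)-K)\varphi^p+O(\delta),
$$
so that $\|\mathcal R\|_{H^{-1}}\leq(C|\nabla K(a)|+o_\lambda(1))/\lambda$. The equation for $v$ is
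\begin{equation}\label{v}
fu^p=\mathcal R+Q(v,\cdot)+O(|v|^p),\qquad\text{where }\|fu^p\|_{H^{-1}}\leq C\|f\|_2 .
\end{equation}

(i) Testing \eqref{v} with $v^\perp-\gamma\delta$ and using Lemma \ref{lem_coercive} and \eqref{beta} gives
$$
\|v\|\leq C\|f\|_2+(C|\nabla K(a)|+o_\lambda(1))/\lambda .
$$
For $j\geq1$ we have $\int\mathcal R\,\partial_j\delta=-\frac{c_1\alpha^p}{2^*}\nabla_jK(a)/\lambda+O(\lambda^{-2})$. So testing \eqref{v} with $\partial_j\delta$ gives
$$
|\nabla K(a)|/\lambda\leq C\|f\|_2+(o_\lambda(1)+C\|v\|^{p-1})\|v\|+C\lambda^{-2}.
$$
These two bounds and \eqref{beta} imply (i).

(ii) Taylor expansion yields
$$
E(u)=E(u_0)+\frac{bc_1}n\alpha(a)^2+\frac12Q(v,v)+O(\|v\|^{p+1})+o_\lambda(1).
$$
We conclude by Lemma \ref{lem_coercive} and \eqref{beta}, as $\alpha$ has a non degenerate minimum at $a_0$.

(iii) From \eqref{hess} and \eqref{mod} we get $|\xi|\leq C\|f\|_2$, and with it the bound on $\dot\Gamma$. Write $\approx$ for equality up to $O(\|f\|_2^2)+o(\lambda^{-2})$. By (i) this error absorbs the product of any two of the quantities $\|f\|_2$, $\|v\|$, $|\nabla K(a)|/\lambda$, $\|\delta\|_{L^{2n/(n+2)}}$ and $\lambda^{-2}$. Thus
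$$
\alpha^ph_0\frac{\dot\lambda}\lambda\approx-p\int fu^p\zeta .
$$
On the other hand $\int fu^p\zeta=\int uL\zeta-\int Ku^p\zeta$ equals exactly
$$
(p-1)b\alpha\int\delta^p\zeta+\int u\mathcal E-\int KN\zeta-\int(K-K(a))(\varphi^p+p\varphi^{p-1}w)\zeta .
$$
By \eqref{fine} the first term is $\approx0$, and
$$
\int u\mathcal E\approx\int u_0\mathcal E=\int Ku_0^p\zeta-pb\int u_0\delta^{p-1}\zeta .
$$
Next $\int KN\zeta\approx\int Ku_0^p\zeta$. For $n\geq7$ both sides are $\approx0$ by \eqref{N}, and for $n=6$ we have $N=(u_0+v)^2$. Finally $\int(K-K(a))\varphi^{p-1}w\zeta\approx0$. Hence
\begin{align*}
\int fu^p\zeta&\approx-\alpha^p\int(K-K(a))\delta^p\zeta-pb\int u_0\delta^{p-1}\zeta\\
&\approx\alpha^p\frac{c_1\Delta K(a_0)}{2n\lambda^2}+\frac{b(n-2)|S^{n-1}|}{2n\lambda^{\frac{n-2}2}},
\end{align*}
where we used $\int|y|^2\Theta^{2^*}=\frac n{n-2}c_1$, $\int\Theta^p=|S^{n-1}|/n$ and $u_0(a_0)=1$. For $n\geq7$ the last term is negligible. For $n=6$ we have $b=120$, $\alpha=120/K(a)$ and $c_1=|S^5|/60$. So in either case $\int fu^p\zeta\approx-\alpha^pc_1\omega/(2n\lambda^2)$. Since $h_0=p\frac{(n-2)^2}{4(n+1)}c_1$, assertion (iii) follows.
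\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $0<\eta\ll\eta_1$ and then a large $\lambda_0$. Given a smooth $\phi$ with $\|\phi\|_{C^1}\leq1/\lambda_0$, consider the flow lines starting at
$$
\psi_s=u_0+\phi+(1+s)\alpha(a_0)\delta_{a_0,\lambda_0},\qquad |s|\leq\eta .
$$
Initially $\lambda/\lambda_0=1+o_{\lambda_0}(1)$, $\Gamma=(1+s)^p-1+o_{\lambda_0}(1)$ and
$$
E(\psi_s)=E_*-2c_2s^2+O(|s|^3)+o_{\lambda_0}(1)\qquad\text{for a constant }c_2>0 .
$$
Let $t(s)\in[0,\infty]$ be the first time at which $E\leq E_*-c_2\eta^2$. Then $t(\pm\eta)=0$, and $\int_0^{t(s)}\|f\|_2^2dt\leq C\eta^2$ for all $s$.

We show that Proposition \ref{prop_expansion} remains applicable up to time $t(s)$. As long as it applies and $\lambda\geq\lambda_0/2$, part (iii) gives $\dot\lambda/\lambda\geq-C\|f\|_2^2$, whence $\lambda\geq\frac23\lambda_0$. Whenever $|\Gamma|\geq\eta$, part (i) gives $|\Gamma|\leq C\|f\|_2$, and so $|\frac d{dt}\Gamma^2|\leq C\|f\|_2^2$. Therefore $|\Gamma|\leq C\eta$ throughout. Part (ii) then yields $\|v\|+e\leq C\eta\ll\eta_1$, which closes the argument.

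Suppose that $t(s)<\infty$ for all $s$. At time $t(s)$ we have $|\Gamma|\geq c\eta$ by (ii), and hence $\dot E<0$ by (i). So $t(s)$ is continuous in $s$, and so is the value of $\Gamma$ at this time. This value never vanishes, but has opposite signs at $s=\pm\eta$. This contradiction shows that $t(s)=\infty$ for some $s$.

The corresponding flow line has bounded volume, and $\|f\|_2^2$ is integrable in time. By (iii) we get $\lambda^2\simeq1+t$. Then $\lambda\|f\|_2\to0$ along a sequence of times, and along it $v\to0$ and $a\to a_0$ by (i). Hence $E\to E_*$ by (ii) and monotonicity. Lemma \ref{lem_curv} and (i) give $v\to0$ as $t\to\infty$, and then (ii) forces $a(t)\to a_0$. Now (iii) reads
$$
\frac d{dt}\lambda^2=\frac{4(n+1)}{n(n-2)^2}\,\omega+o(1)+O(\|f\|_2^2)\lambda^2 ,
$$
and integration yields the stated limit of $\lambda^2/t$.

This flow line bubbles, so $\psi_s\in\Sigma$ by Theorem \ref{thm2}. The family $(\psi_s)$ is strictly increasing in $s$ and therefore meets $\Sigma$ only once, by Proposition \ref{prop_below}. As $\phi$ was an arbitrary small function, every point of $\Sigma$ near the one found for $\phi=0$ has the same behaviour.
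\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem_linear}]
On a fixed ball $B_{2\rho}\subset\R^n$, with the rescaled metric, we have
$$
-c_n\Delta W=(pb\Theta^{p-1}+O(\eta))W+O(\epsilon+\lambda^{-1}).
$$
Since $\int_{B_{2\rho}}|W|\leq C_\rho\sigma$, interior estimates give
\begin{equation}\label{interior}
\|W\|_{C^1(B_\rho)}\leq C_\rho(\sigma+\tau).
\end{equation}
So it suffices to prove $\sigma\leq C\tau$. Otherwise there is a sequence of $\eta$-bubbles with $\eta\to0$ and $\tau/\sigma\to0$. By \eqref{interior} we may assume that $W/\sigma\to\hat W$ locally uniformly, where
$$
-c_n\Delta\hat W=pb\Theta^{p-1}\hat W\quad\text{on }\R^n .
$$
The right hand side of \eqref{w} and the tails of $w$ satisfy
\begin{equation}\label{S}
\int|S|\delta\leq C(\tau+\sigma/\lambda)=o(\sigma),\qquad \int_{\lambda d\geq\rho}\delta^p|w|\leq\frac\sigma\rho .
\end{equation}

First, $|w|\leq D^{-1}(pb\delta^{p-1}|w|+|S|)$. By the symmetry of $D^{-1}$ and Lemma \ref{lem_green} this implies $\sigma\leq C\int\delta^p|w|+o(\sigma)$. In view of \eqref{S} we conclude that $\hat W\neq0$.

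Secondly, let $\rho\geq1$. The mean of $\lambda^{\frac{2-n}2}G(\cdot,x)$ over the ball of radius $\rho/\lambda$ around $a$ is at most
$$
C\lambda^{\frac{n-2}2}(\rho+\lambda d(x))^{2-n}\leq C\delta(x)\min\Big(1,\frac{1+\lambda d(x)}\rho\Big).
$$
So the mean of $|W|$ over $B_\rho$ is at most $C\sigma/\rho+o(\sigma)$, and that of $|\hat W|$ is at most $C/\rho$. Viewed on $S^n$, the function $\Psi=\hat W/\Theta$ solves $\Delta\Psi+n\Psi=0$ away from the pole. On the annulus of radii $s$ and $2s$ around the pole we get $\int|\Psi|\leq Cs^3$. A cut-off argument shows that the equation holds weakly on all of $S^n$. Hence $\Psi$ is a first spherical harmonic, and $\hat W$ is a linear combination of the $\Theta_i$.

Thirdly, $\partial_i\Phi=0$ together with \eqref{self} and \eqref{I} gives
$$
p\int\varphi^{p-1}w\,\partial_i\delta=-\int(\varphi^p+N)\partial_i\delta=O(\tau).
$$
By \eqref{S} we may pass to the limit and find $\int\Theta^{p-1}\Theta_i\hat W=0$ for all $i$. Thus $\hat W=0$, a contradiction.
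\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_coercive}]
Otherwise there is a sequence with $\lambda_j\to\infty$, $\|\phi_j\|=1$ and $\limsup Q(\phi_j,\phi_j)\leq0$. We may assume that $\phi_j\rightharpoonup\phi$ on $M$, and that the rescaled functions converge weakly on compact sets to some $\hat\phi\in L^{2^*}(\R^n)$ with $\nabla\hat\phi\in L^2$. The difference $(u_0+\varphi)^{p-1}-u_0^{p-1}-\varphi^{p-1}$ tends to zero in $L^{n/2}$. So the zero order terms of $Q$ converge, while the Dirichlet integral is lower semicontinuous on each of the two scales. Hence
$$
0\geq\int_M(\phi L\phi-pKu_0^{p-1}\phi^2)+\int_{\R^n}(c_n|\nabla\hat\phi|^2-pb\Theta^{p-1}\hat\phi^2).
$$
The first form is positive definite by Lemma \ref{lem_order}(ii). The second is positive unless $\hat\phi=0$, because $\hat\phi/\Theta$ is orthogonal on $S^n$ to the spherical harmonics of degrees zero and one. So $\phi$ and $\hat\phi$ vanish. Then $Q(\phi_j,\phi_j)=c_n\int|\nabla\phi_j|^2+o(1)$ stays away from zero, a contradiction.
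\end{proof}

\end{document}
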